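\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\ad}{\dim_{\mathrm A}}

\begin{document}

\title[Local statistics of powers of exceptional real numbers]{On the local statistics of powers of exceptional real numbers}
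\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The powers of Lebesgue almost every $x>1$ have Poissonian local statistics modulo one, but the exceptional set has full Hausdorff dimension. We show that Poisson statistics persist inside this exceptional set. For every $x>1$ outside a set of Hausdorff dimension zero, the ratios of consecutive gaps follow the Poisson law in a positive proportion of the blocks $x^{M+1},\dots,x^{M+N}$, where we first average over $M$ and then let $N\to\infty$. With respect to any Ahlfors regular measure this proportion is almost surely one. No invariance, Fourier decay or equidistribution is assumed. For initial segments we show that a fixed deficit in the pair correlations forces a drop in dimension. The main result is proved by an entropy method.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$. Any $N$ points $y_1,\dots,y_N\in\T$ cut the circle into gaps $g_1,\dots,g_N$, which we list in cyclic order. For $k\geq2$ let $\pi_k$ be the distribution of the vector
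$$\frac{(g_{i+1},\dots,g_{i+k})}{g_{i+1}+\dots+g_{i+k}}$$
when $i$ is chosen uniformly modulo $N$. (If the denominator vanishes we take the vector to be $(1,0,\dots,0)$.) For a Poisson process of any intensity the corresponding distribution is the uniform measure $\upsilon_k$ on the simplex. We measure the distance from Poissonian behaviour by
$$D(y_1,\dots,y_N):=\sum_{k\geq2}2^{-k}d(\pi_k,\upsilon_k),$$
where $d$ is the Prokhorov metric. In particular, if $D$ is small then the proportion of $i$ with $g_{i+1}\leq rg_i$ is close to $r/(1+r)$. Gap ratios were introduced in the physics literature by Oganesyan and Huse \cite{OH}. They require no unfolding, so they detect Poisson statistics also when the points are not equidistributed.

Interest in the local statistics of arithmetic sequences comes largely from the Berry--Tabor conjecture, and from its analogue for $(n^2\alpha)$ due to Rudnick, Sarnak and Zaharescu \cite{RSZ}; see \cite{LRT} for recent work on polynomials of high degree. For sequences of exponential growth the metric theory is well developed. Rudnick and Zaharescu \cite{RZ} treated dilates of lacunary integer sequences. Koksma \cite{Kok} proved that $(x^n)$ is equidistributed for Lebesgue almost every $x>1$, and Aistleitner and Baker \cite{AB} strengthened this to Poissonian pair correlations. Their conjecture on higher correlations and gaps was proved by Aistleitner, Baker, Technau and Yesha \cite{ABTY}.

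The null set which these theorems discard is large. Bugeaud and Moshchevitin \cite{BM} showed that even the set of $x$ for which $(x^n)$ is not dense modulo one has Hausdorff dimension one; see also Kahane \cite{Kah} and Bugeaud, Liao and Rams \cite{BLR}. Baker \cite{Bak} extended Koksma's theorem to certain self-similar measures, but by these examples it cannot be extended to all measures of positive dimension. Since Poissonian pair correlations imply equidistribution \cite{ALP}, the same is true of the theorem of \cite{AB}. However, the examples only distort the sequence on a macroscopic scale. This suggests the following question.

\begin{question}\label{q}
Do the local statistics of $(x^n)$ remain Poissonian when $x$ is typical for a fractal set on which equidistribution may fail?
\end{question}

We answer this question for blocks of consecutive powers. Call a sequence of integers $T_i\to\infty$ \emph{admissible} for $x$ if for every $\ell$ the empirical distribution of the vectors
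$$w_{n,\ell}(x):=(x^n,\dots,x^{n+\ell-1})\in\T^\ell,\qquad 1\leq n\leq T_i,$$
converges as $i\to\infty$. Every sequence tending to infinity has an admissible subsequence. We define the \emph{Poissonian proportion} of $x$ by
$$\pp(x):=\inf_{(T_i)}\ \inf_{\eps>0}\ \liminf_{N\to\infty}\ \liminf_{i\to\infty}\frac{\#\{1\leq M\leq T_i: D(x^{M+1},\dots,x^{M+N})<\eps\}}{T_i},$$
the first infimum being over admissible sequences. We write $\hd$ for Hausdorff dimension and $\ad$ for Assouad dimension. Thus $\ad K$ is the infimum of those $\sigma$ for which there is $C$ such that, for all $r>0$ and $R\geq1$, the part of $K$ in any interval of length $r$ can be covered by $CR^\sigma$ intervals of length $r/R$.

\begin{theorem}\label{main}
For every $K\subseteq(1,\infty)$ and $0\leq\theta<1$ we have
$$\hd\{x\in K:\pp(x)\leq\theta\}\leq\theta\,\ad K.$$
In particular:
\begin{enumerate}
\item $\pp(x)>0$ for every $x>1$ outside a set of Hausdorff dimension zero.
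\item If $\mu$ is an Ahlfors regular measure of positive dimension with compact support in $(1,\infty)$, then $\pp(x)=1$ for $\mu$-almost every $x$.
\end{enumerate}
\end{theorem}

Part (1) applies, for instance, to all the numbers of Bugeaud and Moshchevitin apart from a set of dimension zero. In part (2) the dimension may be arbitrarily small, and nothing is assumed about the structure of $\mu$. The proof also shows that, for every fixed $x>1$ outside a set of dimension zero, the analogue of Theorem \ref{main} holds for the sequences $(\xi x^n)$ with $\xi$ as the variable.

The order of limits in the definition of $\pp$ matters. We obtain no rate at which $N$ may grow with $M$, so Theorem \ref{main} does not cover the initial segments $x,\dots,x^N$. For these we only have a partial answer to Question \ref{q}. Let
$$R_N(s,x):=\frac{\#\{1\leq m\neq n\leq N:\|x^n-x^m\|\leq s/N\}}{N}.$$
By \cite{AB} this tends to $2s$ for almost every $x$. The next theorem says that repulsion between the powers always costs dimension.

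\begin{theorem}\label{repulsion}
Let $1<a<b$ and $s,\delta>0$. There is $c>0$ such that for all large $N$
\begin{equation}\label{ld}
\L\big(x\in[a,b]:R_N(s,x)\leq2s-\delta\big)\leq e^{-cN}.
\end{equation}
Moreover $\hd\{x\in[a,b]:\liminf_{N\to\infty}R_N(s,x)<2s-\delta\}<1$.
\end{theorem}

Let us outline the proof of Theorem \ref{main}. Along an admissible sequence the powers of $x$ define a stationary process on $\T$. An ergodic component of this process whose entropy relative to independent uniform points is finite has Poissonian gap ratios, by a martingale argument. So we must bound the weight of the other components. Once the integer part of $x^n$ is known, $w_{n,\ell}(x)$ lies close to a line segment in $\T^\ell$ with direction $(1,x,\dots,x^{\ell-1})$. We show that a component of large relative entropy is carried by a set which meets \emph{every} such segment in only $x^{\eps\ell}$ of its roughly $x^\ell$ distinguishable positions. Therefore $x$ has almost no freedom while its powers follow such a component, and a covering argument finishes the proof. The set is constructed by a second moment argument of the kind used in channel coding. After Fourier expansion the second moment becomes a small ball probability for a self-similar measure, which we bound using a theorem of Shmerkin \cite{Shm}. Passing to stationary limits in order to bound dimensions is an idea of Furstenberg; it was used for equidistribution on fractals by Hochman and Shmerkin \cite{HS}.

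For independent points, following a component of infinite relative entropy has superexponentially small probability. This leads us to expect more than we prove.

\begin{conjecture}
We have $\pp(x)=1$ for every $x>1$ outside a set of Hausdorff dimension zero.
\end{conjecture}

We now state the result on which Theorem \ref{main} rests. For a shift invariant probability measure $\nu$ on $\T^\Z$, let $H_m(\nu)\in[0,\infty]$ be the relative entropy of the law of $m$ consecutive coordinates with respect to Lebesgue measure on $\T^m$. This sequence is superadditive, and we put
$$H(\nu):=\lim_{m\to\infty}\frac{H_m(\nu)}{m}=\sup_m\frac{H_m(\nu)}{m}.$$
Let $\kappa(\nu)$ be the total weight, in the ergodic decomposition of $\nu$, of the components for which $H$ is finite. The limits of the distributions of $w_{n,\ell}(x)$ along an admissible sequence are the marginals of a shift invariant measure, which we call a \emph{limit process} of $x$.

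\begin{theorem}\label{entropy}
Let $K\subseteq(1,\infty)$ and $0\leq\theta<1$. The set of $x\in K$ which have a limit process $\nu$ with $\kappa(\nu)\leq\theta$ has Hausdorff dimension at most $\theta\,\ad K$.
\end{theorem}

\subsection{Structure of the paper and notation}
Theorems \ref{entropy}, \ref{main} and \ref{repulsion} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively. We write $\L$ for Lebesgue measure, $\|\cdot\|$ for the distance to the nearest integer, and $e(t)=e^{2\pi it}$. The torus $\T^\ell$ carries the metric $d_1(y,y')=\sum_j\|y_j-y'_j\|$. For $G\subseteq\T^\ell$ we write $\nu(G)$ for the probability that $\ell$ consecutive coordinates form a vector in $G$.

\section{Proof of Theorem \ref{entropy}}\label{s2}

Call $x>1$ \emph{separated} if for every $B\geq1$ there is $c>0$ such that $|Q(x)|\geq c^n$ for all $n\geq1$ and all nonzero $Q\in\Z[X]$ of degree less than $n$ with coefficients bounded by $B$. Separated numbers are transcendental. The next lemma is essentially due to Hochman \cite{Hoch}.

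\begin{lemma}\label{sep}
The set of $x>1$ which are not separated has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $B$, $1<a<b$ and $1/a<\rho<1$. If $Q\neq0$ has degree $d$ and coefficients bounded by $B$, then $q(z)=z^dQ(1/z)$ satisfies $|q(0)|\geq1$ and $|q(z)|\leq B/(1-|z|)$ on the unit disc. By Jensen's formula $q$ has at most $k$ zeros $z_i$ with $|z_i|<\rho$, where $k$ does not depend on $Q$. Dividing by their Blaschke product and applying Harnack's inequality gives $|q(z)|\gg\prod_i|z-z_i|$ for $|z|\leq1/a$, uniformly in $Q$. Hence, for small $r$, the set of $x\in[a,b]$ with $|Q(x)|<r$ is covered by $k$ intervals of length $\O(r^{1/k})$.

Suppose that a transcendental $x\in[a,b]$ fails the condition for this $B$. Then for every $0<c<1$ there are infinitely many $n$ for which $x$ lies in a fixed union of $k(2B+1)^n$ intervals of length $\O(c^{n/k})$. These $x$ form a set of dimension at most $k\log(2B+1)/\log(1/c)$. Letting $c\to0$ proves the lemma.
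\end{proof}

Given $x$ and $\ell$, we put $v=(1,x,\dots,x^{\ell-1})$. We say that $G\subseteq\T^\ell$ is \emph{$\eps$-thin for $x$} if
$$\L\big(u\in[0,1]:d_1(y+uv,G)\leq1\big)\leq x^{-(1-\eps)\ell}\qquad\text{for every }y\in\T^\ell.$$
Theorem \ref{entropy} will follow from the next proposition by a covering argument.

\begin{proposition}\label{thin}
Let $x$ be separated, let $\nu$ be shift invariant, and let $\eps>0$. For arbitrarily large $\ell$ there is an open set $G\subseteq\T^\ell$ which is $\eps$-thin for $x$ and satisfies $\nu(G)>1-\kappa(\nu)-\eps$.
\end{proposition}

Fix a separated $x$. Let $\varphi$ be a strictly positive trigonometric polynomial on $\T^m$ with integral one. For $\ell=km$ define functions on $\T^\ell=(\T^m)^k$ by
\begin{equation}\label{defg}
\Phi:=\varphi^{\otimes k},\qquad\Phi^*(y):=\int_{-1}^1\Phi(y+uv)\,du,\qquad\Psi:=\frac{\Phi}{\Phi^*}.
\end{equation}
Proposition \ref{thin} is a consequence of the following two lemmas.

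\begin{lemma}\label{pair}
For fixed $\varphi$ we have, as $k\to\infty$,
$$\int_{\T^\ell}\Phi\,\Phi^*\leq e^{o(k)}\max\big(1,\|\varphi\|_2^2\,x^{-m}\big)^k.$$
\end{lemma}

\begin{lemma}\label{decode}
Let $(Y_j)$ have an ergodic law $\nu$ with $H(\nu)>\log x$, and let $\eta>0$. There are a rational $\tau>0$, an integer $m$, and a polynomial $\varphi$ as above with Fourier coefficients in $\mathbb Q(i)$, with the following property. Let $\zeta_j$ be independent centred Gaussians of variance $\tau$, independent of $(Y_j)$, and put $W_j=Y_j+\zeta_j\in\T$. Then for all large multiples $\ell$ of $m$
$$\E\log\Psi(W_1,\dots,W_\ell)\geq(\log x-4\eta)\ell.$$
\end{lemma}

\subsection{Proof of Lemma \ref{pair}}
We use the following result, which is the case of a one-point model in \cite[Theorem 1.11]{Shm} combined with \cite[Lemma 1.7]{Shm}.

\begin{theorem}[Shmerkin]\label{shm}
Let $0<\lambda<1$, and let $t_0,t_1,\dots$ be independent real random variables with a common finitely supported law whose largest atom has mass $p<1$. Suppose there is $c>0$ such that, for every $k$, the sums $\sum_{j<k}t_j\lambda^j$ corresponding to different values of $(t_0,\dots,t_{k-1})$ differ by at least $c^k$. Then for every $\gamma<\min(1,\log p/\log\lambda)$
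$$\PP\Big(\Big|\sum_{j\geq0}t_j\lambda^j-z\Big|\leq r\Big)=\O(r^\gamma),$$
uniformly for $z\in\R$ and $0<r\leq1$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{pair}]
We may assume that $\varphi$ is not constant. Identify an integer vector with the polynomial which has its entries as coefficients. By Parseval's identity
$$\int_{\T^\ell}\Phi(y)\Phi(y+uv)\,dy=\sum_{Q\in\Z^\ell}|\widehat\Phi(Q)|^2e(uQ(x)).$$
The left side is nonnegative. We integrate in $u$ against a nonnegative majorant of the indicator of $[-1,1]$ whose Fourier transform is bounded and supported in $[-1,1]$. This gives
$$\int\Phi\,\Phi^*\ll\sum_{Q:\,|Q(x)|\leq1}|\widehat\Phi(Q)|^2=\|\varphi\|_2^{2k}\ \PP\Big(\Big|\sum_{j<k}P_j(x)x^{m(k-1-j)}\Big|\leq1\Big),$$
where $P_0,P_1,\dots$ are independent and take the value $P\in\Z^m$ with probability $|\widehat\varphi(P)|^2/\|\varphi\|_2^2$.

Put $t_j=P_j(x)$ and $\lambda=x^{-m}$. As $x$ is transcendental and $|\widehat\varphi(P)|\leq\widehat\varphi(0)=1$, the largest atom of $t_j$ has mass $p=\|\varphi\|_2^{-2}$. The separation hypothesis of Theorem \ref{shm} holds because $x$ is separated. The event above implies $\sum_{j\geq0}t_j\lambda^j=\O(\lambda^k)$, so its probability is at most $e^{o(k)}\max(\lambda,p)^k$.
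\end{proof}

\subsection{Proof of Lemma \ref{decode}}
There is $m_0$ with $H_{m_0}(\nu)>m_0\log x$. Relative entropy is lower semicontinuous, so for small rational $\tau$ the law of $(W_j)$ satisfies the same inequality. Fix such a $\tau$, and let $H>\log x$ be the relative entropy rate of $(W_j)$.

The process $(W_j)$ is ergodic, since it is a factor of the product of an ergodic system and a Bernoulli system. The density $f_m$ of $(W_1,\dots,W_m)$ is continuous and satisfies $C^{-m}\leq f_m\leq C^m$ with $C=C(\tau)$. In particular $H<\infty$. Below we write $f_m(W)$ for $f_m(W_1,\dots,W_m)$, and similarly for other functions. By the Shannon--McMillan--Breiman theorem for densities \cite{Bar}, $m^{-1}\log f_m(W)\to H$ almost surely. Thus $\psi:=\min(f_m,e^{Hm})$ satisfies
$$\E\log\psi(W)=Hm-o(m).$$
Take a Fej\'er mean of $\psi$ of high order, add the constant $1-\int\psi\in[0,1]$, and perturb the nonconstant coefficients slightly. We obtain a real trigonometric polynomial $\varphi$ with coefficients in $\mathbb Q(i)$ such that
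$$\int\varphi=1,\qquad\psi/3\leq\varphi\leq3e^{Hm}.$$
Fix $m$ so large that
\begin{equation}\label{phi}
\E\log\varphi(W)\geq(H-\eta)m,\qquad\|\varphi\|_2^2\leq\|\varphi\|_\infty\leq e^{(H+\eta)m}.
\end{equation}

For $\ell=km$ we write
$$\E\log\Psi(W)=2\,\E\log\Phi(W)-\E\log f_\ell(W)-\E\log\frac{\Phi\,\Phi^*}{f_\ell}(W).$$
By stationarity and \eqref{phi} we have $\E\log\Phi(W)\geq(H-\eta)\ell$. By superadditivity we have $\E\log f_\ell(W)\leq H\ell$. Finally, Jensen's inequality, Lemma \ref{pair}, \eqref{phi} and $H>\log x$ give
$$\E\log\frac{\Phi\,\Phi^*}{f_\ell}(W)\leq\log\int\Phi\,\Phi^*\leq(H+\eta-\log x)\ell+o(\ell).$$
Together these show that $\E\log\Psi(W)\geq(\log x-3\eta)\ell-o(\ell)$. \qed

\subsection{Proof of Proposition \ref{thin}}
We may assume $\eps<1$, and we let $\ell\to\infty$ through the factorials. For any $(\tau,m,\varphi)$, and $\ell$ divisible by $m$, put $\overline\Psi(y)=\E\,\Psi(y+\zeta)$ with $\zeta=(\zeta_1,\dots,\zeta_\ell)$. Define the open set
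$$G_\ell(\tau,m,\varphi):=\big\{y\in\T^\ell:\overline\Psi(y)>\tfrac12x^{(1-\eps/2)\ell}\big\}.$$

Let $\Lambda$ be a Lipschitz constant for $\log\varphi$ with respect to $d_1$. Then $\log\Phi$ and $\log\Phi^*$ are $\Lambda$-Lipschitz, and $\log\overline\Psi$ is $2\Lambda$-Lipschitz, whatever the value of $\ell$. For $0\leq u\leq1$ we have $\Phi^*(y+uv)\geq\int_0^1\Phi(y+u'v)\,du'$. Hence $\int_0^1\Psi(y+uv)\,du\leq1$ for every $y$, and the same holds for $\overline\Psi$. By Markov's inequality, for every $y$,
\begin{equation}\label{thin1}
\L\big(u\in[0,1]:d_1(y+uv,G_\ell(\tau,m,\varphi))\leq1\big)\leq2e^{2\Lambda}x^{-(1-\eps/2)\ell}.
\end{equation}

Now let $\nu'$ be ergodic with $H(\nu')=\infty$. Choose $(\tau,m,\varphi)$ by Lemma \ref{decode} with $\eta=\eps^2(\log x)/60$. Since $d_1(uv,0)\leq1/(x-1)$ for $|u|\leq x^{-\ell}$, we have $\Psi\leq Cx^\ell$ with $C=e^{\Lambda/(x-1)}$. So $\log(Cx^\ell/\Psi(W))$ is nonnegative, and for large $\ell$ its mean is at most $5\eta\ell$. Therefore
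$$\PP\big(\Psi(W)\leq x^{(1-\eps/2)\ell}\big)\leq\frac{10\eta}{\eps\log x}=\frac\eps6.$$
If $y\notin G_\ell(\tau,m,\varphi)$, then $\Psi(y+\zeta)\leq x^{(1-\eps/2)\ell}$ with probability at least $1/2$. It follows that
\begin{equation}\label{thin2}
\liminf_{\ell\to\infty}\nu'\big(G_\ell(\tau,m,\varphi)\big)\geq1-\eps/3.
\end{equation}

Only countably many triples $(\tau,m,\varphi)$ occur. We can therefore choose finitely many of them such that the ergodic components of $\nu$ which satisfy \eqref{thin2} for at least one of these triples have weight at least $1-\kappa(\nu)-\eps/3$. Let $G$ be the union of the corresponding sets $G_\ell$. By Fatou's lemma $\nu(G)>1-\kappa(\nu)-\eps$ for large $\ell$. By \eqref{thin1}, $G$ is $\eps$-thin for large $\ell$. \qed

\subsection{Proof of Theorem \ref{entropy}}
We may assume $K\subseteq[a,\infty)$ with $a>1$. Fix $\sigma>\ad K$ and $0<\eps<1-\theta$. For $G\subseteq\T^\ell$ let $X(\ell,G)$ be the set of $x\in K$ such that $G$ is $\eps$-thin for $x$, and $\{n:w_{n,\ell}(x)\in G\}$ has upper density greater than $1-\theta-\eps$.

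Suppose that $x\in K$ is separated and has a limit process $\nu$ with $\kappa(\nu)\leq\theta$. Take $G$ from Proposition \ref{thin}. Subsets of thin sets are thin, so we may shrink $G$ to a finite union of open rational boxes which still satisfies $\nu(G)>1-\theta-\eps$. As $G$ is open, $x\in X(\ell,G)$. There are countably many such pairs $(\ell,G)$, and $\ell$ may be taken as large as we like. By Lemma \ref{sep} it therefore suffices to show that
\begin{equation}\label{goal}
\hd X(\ell,G)\leq\frac{\sigma(\theta+\eps)+2\eps}{1-\eps}\qquad\text{for }\ell\geq\ell_0(a,K,\sigma,\eps),
\end{equation}
and then to let $\eps\to0$ and $\sigma\to\ad K$.

It is enough to prove \eqref{goal} in a neighbourhood of each $x_0\in X(\ell,G)$. Choose a closed interval $J\subseteq[x_0^{1-\eps},\infty)$ around $x_0$ and an integer $n_0\geq1$ such that
$$|(1+j/n)x^j-x_0^j|\leq\frac1{2\ell}\qquad(x\in J,\ 0\leq j\leq\ell,\ n\geq n_0).$$
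The mean value theorem for $t\mapsto t^{1+j/n}$ shows that for $x,z\in J$, in the same ranges,
\begin{equation}\label{lin}
\big|x^{n+j}-z^{n+j}-x_0^j(x^n-z^n)\big|\leq\frac{|x^n-z^n|}{2\ell}.
\end{equation}
An \emph{$n$-cell} is a nonempty set $\{x\in J:t\leq x^n<t+1\}$ with $t\in\Z$. We claim that there is $C=C(a,K,\sigma)$ such that the following holds for every $n\geq n_0$ and every $n$-cell $I$.
\begin{enumerate}
\item[(a)] The set $K\cap I$ meets at most $Cx_0^{\sigma\ell}$ of the $(n+\ell)$-cells.
\item[(b)] The set $\{x\in I:w_{n,\ell}(x)\in G\}$ meets at most $Cx_0^{\eps\ell}$ of the $(n+\ell)$-cells.
\end{enumerate}

To see this, let $z$ be the left endpoint of $I$, and parametrise $I$ by $u=x^n-z^n\in[0,1)$. By \eqref{lin}, a range of $u$ of length $\O(x_0^{-\ell})$ meets $\O(1)$ of the $(n+\ell)$-cells. Put $r=1/(nz^{n-1})$. Then $I$ has length at most $r$, and $du/dx\leq2/r$ on $I$. Covering $K\cap I$ by $\O(x_0^{\sigma\ell})$ intervals of length $rx_0^{-\ell}$ gives (a).

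For (b), let $v=(1,x_0,\dots,x_0^{\ell-1})$ and $y=w_{n,\ell}(z)$. If $w_{n,\ell}(x)\in G$, then $d_1(y+uv,G)\leq1/2$ by \eqref{lin}. Hence $d_1(y+u'v,G)\leq1$ whenever $|u'-u|\leq cx_0^{-\ell}$, where $c=\min(1,(a-1)/2)$. Since $G$ is $\eps$-thin for $x_0$, a $cx_0^{-\ell}$-separated set of such $u$ has $\O(x_0^{\eps\ell})$ elements. This gives (b).

Let $x\in X(\ell,G)\cap J$. There is $n_1\in[n_0,n_0+\ell)$ such that, for infinitely many $k$, we have $w_{n_1+i\ell,\ell}(x)\in G$ for at least $(1-\theta-\eps)k$ of the indices $0\leq i<k$. For given $n_1$ and $k$ there are at most $2^k$ choices for this set of indices. Apply (b) at these indices and (a) at the others. The points $x$ in question then lie in
$$\O\big((2C)^kx_0^{(\sigma(\theta+\eps)+\eps)k\ell}\big)$$
of the $(n_1+k\ell)$-cells, with an implied constant independent of $k$. Each of these cells has length at most $x_0^{-(1-\eps)k\ell}$. If $2C\leq a^{\eps\ell_0}$, then summing over $k$ proves \eqref{goal}, and hence Theorem \ref{entropy}. \qed

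\medskip
For the sequences $(\xi x^n)$ with a fixed separated $x$, one takes the $n$-cells to be the sets $\{\xi:t\leq\xi x^n<t+1\}$ inside a bounded interval. Then \eqref{lin} holds with no error, and the rest of this section and the next are unchanged.

\section{Proof of Theorem \ref{main}}\label{s3}

It remains to connect finite relative entropy with Poisson statistics.

\begin{proposition}\label{poisson}
If $(Y_n)$ has an ergodic law $\nu$ with $H(\nu)<\infty$, then $D(Y_1,\dots,Y_N)\to0$ in probability.
\end{proposition}

We use the following form of the Poisson limit theorem for dependent events; compare \cite{Fre}.

\begin{lemma}\label{mart}
Let $0<c<1$. For each $N$ let $X_1,\dots,X_N$ be adapted random variables with values in $[0,c]$, and let $q_n=\E(X_n|\F_{n-1})$. Suppose that $\sum_nq_n\to\lambda$, a finite constant, and that $\max_nq_n\to0$, both in probability. Then $\E\prod_n(1-X_n)\to e^{-\lambda}$.
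\end{lemma}

\begin{proof}
Take the product of $(1-X_n)/(1-q_n)$ over those $n$ with $q_1+\dots+q_n\leq\lambda+1$. This condition is $\F_{n-1}$-measurable, so the product has mean one. It is bounded in terms of $c$ and $\lambda$, and its difference from $e^\lambda\prod_n(1-X_n)$ tends to zero in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}]
Let $\F_n$ be generated by $(Y_j)_{j\leq n}$. By the chain rule, $H_{m+1}(\nu)-H_m(\nu)$ is the expected relative entropy, with respect to $\L$, of the law of $Y_1$ given $Y_{1-m},\dots,Y_0$. The lower limit of these differences is at most $H(\nu)$. By martingale convergence, lower semicontinuity and Fatou's lemma, the law of $Y_1$ given $\F_0$ has finite expected relative entropy. So the law of $Y_n$ given $\F_{n-1}$ has a density $p_n$. We may choose $(p_n)$ to be stationary. Its mean is the density $f$ of $Y_1$.

For $t\in\T$ let $\Xi_{N,t}$ be the configuration of the points $N(Y_n-t)$, $1\leq n\leq N$, where differences are represented in $[-1/2,1/2)$. Let $h:\R\to[0,1)$ be continuous with compact support. Put
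$$X_n(t)=h(N(Y_n-t)),\qquad\Pi_N(t)=\prod_{n\leq N}(1-X_n(t)).$$
For large $N$ we have
$$q_n(t):=\E(X_n(t)|\F_{n-1})=\frac1N\int_\R p_n(t+u/N)h(u)\,du.$$
Translation is continuous in $L^1(\T)$, so $Nq_1\to p_1\int h$ in $L^1(\PP\times\L)$. By stationarity and the ergodic theorem, $\sum_{n\leq N}q_n\to f\int h$ in $L^1(\PP\times\L)$. Moreover the functions $Nq_1$ are uniformly integrable, so for every $\eta>0$
$$(\PP\times\L)\big(\max_{n\leq N}q_n>\eta\big)\leq N\,(\PP\times\L)(Nq_1>\eta N)\to0.$$
Thus every subsequence has a further subsequence along which the hypotheses of Lemma \ref{mart} hold for almost every $t$, with $\lambda=f(t)\int h$.

For $t\neq t'$ and large $N$ we have $X_n(t)X_n(t')=0$ for all $n$. So Lemma \ref{mart} also applies to $X_n(t)+X_n(t')$, and it gives the limit of $\E\,\Pi_N(t)\Pi_N(t')$ as the product of the limits of $\E\,\Pi_N(t)$ and $\E\,\Pi_N(t')$. Integrating in $t$ and $t'$, we conclude that
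\begin{equation}\label{laplace}
\int_\T\Pi_N(t)\,dt\to\int_\T e^{-f(t)\int h}\,dt\qquad\text{in }L^2(\PP).
\end{equation}

Given any subsequence, pass to a further one along which \eqref{laplace} holds almost surely for a countable $L^1$-dense set of functions $h$. Both sides are $1$-Lipschitz in $h$ for the $L^1$ norm, so almost surely it holds for all $h$. Fix such a realisation of $(Y_n)$, with distinct terms. Now \eqref{laplace} is convergence of Laplace functionals. It says that $\Xi_{N,t}$, with $t$ uniform, converges in distribution to a Poisson process with random intensity $f(t)$.

Let $F$ be continuous with compact support in $(0,\infty)^k$. Let $S_1$ be the length of the gap of $\Xi_{N,t}$ which contains the origin, and let $S_2,\dots,S_k$ be the lengths of the following gaps. For large $N$
$$\frac1N\sum_{i=1}^NF(Ng_{i+1},\dots,Ng_{i+k})=\int_\T\frac{F(S_1,\dots,S_k)}{S_1}\,dt.$$
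We interpret the integrand as zero if one of these gaps is infinite or missing. It is then a bounded function of the configuration, and it is almost surely continuous for the limit process. Its mean for a Poisson process of intensity $\lambda$ is $\lambda\int F(s)\prod_j\lambda e^{-\lambda s_j}\,ds$. So the empirical distribution of $(Ng_{i+1},\dots,Ng_{i+k})$ converges vaguely on $(0,\infty)^k$ to the measure with density
$$\int_\T f(t)\prod_{j=1}^kf(t)e^{-f(t)s_j}\,dt.$$
This measure has mass $\int f=1$, so the convergence is weak. It is a mixture of laws of $k$ independent exponential variables with a common mean. Dividing by the sum of the coordinates maps each such law to $\upsilon_k$. Hence $\pi_k\to\upsilon_k$ for every $k$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(T_i)$ be admissible for $x$, with limit process $\nu$, and let $\eps>0$. The function $D$ is continuous at every tuple of distinct points. So the set $U_N$ of tuples of $N$ distinct points with $D<\eps$ is open, and
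$$\liminf_{i\to\infty}\frac{\#\{M\leq T_i:D(x^{M+1},\dots,x^{M+N})<\eps\}}{T_i}\geq\nu(U_N).$$
An ergodic component $\nu'$ with $H(\nu')<\infty$ has absolutely continuous marginals, so $\nu'(U_N)\to1$ by Proposition \ref{poisson}. Hence $\liminf_N\nu(U_N)\geq\kappa(\nu)$.

Consequently, if $\pp(x)\leq\theta<\theta'<1$, then $x$ has a limit process with $\kappa(\nu)\leq\theta'$. Applying Theorem \ref{entropy} and letting $\theta'\to\theta$ proves the dimension bound. Part (1) is the case $\theta=0$. For part (2), let $K$ be the support of $\mu$ and let $\sigma>0$ be its dimension. Then $\ad K=\sigma$, and sets of Hausdorff dimension less than $\sigma$ are $\mu$-null. So $\{x\in K:\pp(x)\leq1-1/j\}$ is $\mu$-null for every $j$.
\end{proof}

\section{Proof of Theorem \ref{repulsion}}\label{s4}

We compare the number of close pairs with an average over arcs which are much longer than the mean spacing. This average is bounded below by convexity. The difference is controlled by a martingale approximation in the spirit of \cite{AB}.

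We choose a small $\eps>0$, then a large integer $B$, and then a large integer $L$, all in terms of $a,s,\delta$. Let $r$ be the least positive integer with $2L^2a^{-r}\leq\eps$. Since $L$ is large we have $r\leq\eps L$.

Split $[a,b]$ into intervals $I$ with lengths between $N^{-2}$ and $2N^{-2}$. It suffices to prove \eqref{ld} for normalised Lebesgue measure on each $I$, uniformly in $I$. Let $z$ be the left endpoint of $I$. For $n\leq N+r$ the derivative of $x^n$ on $I$ is $(1+\O(1/N))nz^{n-1}$. Let $\cP_n$ be the coarsest partition of $I$ into $2^j$ equal intervals, for some $j\geq0$, whose atoms have length at most $L^2/(Nnz^{n-1})$. These partitions are nested. For large $N$ they have the following properties.
\begin{itemize}
\item On an atom of $\cP_{m+r}$ the function $x^m$ varies by at most $\eps/N$.
\item If $\eps N\leq n\leq N$, then on an atom of $\cP_n$ the function $x^n$ runs through an interval of length at least $L^2/(3N)$, at a speed which is constant up to a factor $1+\O(1/N)$.
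\end{itemize}

Let $x_m$ be the value of $x^m$ at the left endpoint of the atom of $\cP_{m+r}$ which contains $x$. Define
$$u_n(t):=\min\Big(B,\ \#\Big\{1\leq m\leq n-r:\|t-x_m\|\leq\frac{s-2\eps}N\Big\}\Big).$$
The function $u_n$ is determined by the atom of $\cP_n$. Fix a partition of $\T$ into $\lfloor N/L\rfloor$ equal arcs, and call its translates by $j/N$, $0\leq j<L$, the \emph{grids}. For a given grid let $\overline u_n$ be obtained by averaging $u_n$ over each arc. Put
$$U_n:=\E(u_n(x^n)|\cP_{n+r}),\qquad\overline U_n:=\E(\overline u_n(x^n)|\cP_{n+r}).$$
By the first property of the partitions,
\begin{equation}\label{below}
\sum_{\eps N\leq n\leq N}U_n\leq\frac N2R_N(s,x).
\end{equation}

The difference $U_n-\overline U_n$ is $\cP_{n+r}$-measurable and bounded by $B$. The function $u_n-\overline u_n$ has mean zero on every arc of the grid. So the second property gives
$$\E(U_n-\overline U_n|\cP_n)=\O(B/L+B/N)\qquad(\eps N\leq n\leq N),$$
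which is at most $\eps/2$ in absolute value. We apply Azuma's inequality to each residue class of $n$ modulo $r$ and to each grid. Outside a set of normalised measure at most $e^{-cN}$ we obtain
\begin{equation}\label{azuma}
\sum_{\eps N\leq n\leq N}U_n\geq\sum_{\eps N\leq n\leq N}\overline U_n-\eps N\qquad\text{for every grid}.
\end{equation}

We show that \eqref{azuma} is incompatible with $R_N(s,x)\leq2s-\delta$. Assume both. Cut $\T$ into equal arcs of length between $s/(2N)$ and $s/N$. The sum of the squares of the numbers of points $x^n$, $n\leq N$, in these arcs is at most $(1+2s)N$. Hence there are $\O_s(N)$ pairs $(m,n)$ with $\|x^m-x^n\|\leq2s/N$. Call $m$ \emph{crowded} if it belongs to more than $B$ such pairs $(m,n)$. There are $\O_s(N/B)$ crowded indices. By averaging over the grids, one of them has only $\O_s(N/L)$ of the points within $s/N$ of the endpoints of its arcs. Fix this grid. Call $m\in[\eps N,N]$ \emph{regular} if it is not crowded and $x^m$ is not one of these points. At least $(1-2\eps)N$ indices are regular.

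If $m$ is regular and $\|t-x_m\|\leq(s-2\eps)/N$, then the cardinality in the definition of $u_n(t)$ is at most $B$. Also $t$ lies in the same arc of the grid as $x^m$. So if $n$ is regular and $x^n$ lies in the arc $A$, then
$$\overline U_n=\overline u_n(x^n)\geq\frac{2s-4\eps}{L+1}\,\#\{m\leq n-r:m\text{ is regular and }x^m\in A\}.$$
Let $N_A$ be the number of regular $n$ with $x^n\in A$. There are at most $N/L$ arcs, so the Cauchy--Schwarz inequality and $r\leq\eps L$ give
$$\sum_{\eps N\leq n\leq N}\overline U_n\geq\frac{s-2\eps}{L+1}\sum_A\max(N_A-r,0)^2\geq(s-2\eps)(1-3\eps)^2\frac{L}{L+1}N.$$
For small $\eps$ and large $L$ this, \eqref{below} and \eqref{azuma} imply $R_N(s,x)>2s-\delta$. This contradiction proves \eqref{ld}.

For the dimension bound we may assume $\delta\leq2s$. Put $s'=s-\delta/4$, and split $[a,b]$ into equal intervals of length comparable to $N^{-3}b^{-N}$. On each of them every $x^n$ with $n\leq N$ varies by $o(1/N)$. So if one of these intervals contains a point with $R_N(s,x)\leq2s-\delta$, then $R_N(s',\cdot)\leq2s'-\delta/2$ on the whole interval. By \eqref{ld} for $s'$ and $\delta/2$, there are $\O(N^3b^Ne^{-c'N})$ such intervals, for some $0<c'<\log b$. The set of $x$ which lie in one of them for infinitely many $N$ has Hausdorff dimension at most $1-c'/\log b$. This completes the proof of Theorem \ref{repulsion}. \qed

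\end{document}
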